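\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\newcommand{\B}{\mathcal B}

\begin{document}
\title[Stability of flows of closed forms]{A short proof of the stability of geometric flows of closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bedulli and Vezzoni that linearly stable fixed points of flows of ``closed'' sections are dynamically stable. The flow is obtained for all times at once as a limit of ordinary differential equations, without the Nash-Moser theorem and without any result from parabolic theory. The argument needs fewer assumptions and gives every decay rate below the spectral gap.
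\end{abstract}
\maketitle

\section{Introduction}
In \cite{BX} Bryant and Xu proved short-time existence for the Laplacian flow of closed ${\rm G}_2$-structures. Even after gauge fixing the equation is parabolic only along closed forms, and they dealt with this by means of the Nash-Moser theorem. Grigorian adapted their method to the modified Laplacian coflow in \cite{Gri}, and in \cite{BV1} Bedulli and Vezzoni turned it into a criterion for fully nonlinear flows of any even order.

The stability of torsion-free structures under the Laplacian flow was studied by Xu and Ye \cite{XY}, who replaced the Nash-Moser theorem by a linear parabolic theory for closed forms in H\"older spaces, and by Lotay and Wei \cite{LW}. Recently C.~Li and Y.~Li \cite{LL} extended the latter result to $C^0$-small perturbations. These works concern one flow of second order.

In \cite{BV2} Bedulli and Vezzoni established a stability theorem for the whole class of flows of \cite{BV1}. Their proof, modelled on that of Weiss and Witt \cite{WW}, first obtains continuous dependence on a finite time interval from the Nash-Moser theorem. It then derives decay on that interval from a perturbation theorem for symmetric operators, interior parabolic estimates and a trace theorem, and finally joins infinitely many intervals. The same scheme is used in \cite{BV3}, and we know of no other proof in this generality.

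The present proof rests on one observation: the space of ``exact'' sections is always preserved by an operator $\Lambda$ with the same principal symbol as the Laplacian. Projecting the flow onto finitely many exact eigensections of $\Lambda$ gives an ordinary differential equation which respects the constraint and all the Sobolev norms. Its velocity decays in $L^2$, and one energy inequality then bounds every derivative for all times. Existence and stability are thus proved together. We use no result of \cite{BV1,BV2} in the proof, not even short-time existence.

Several ingredients are borrowed. The $L^2$-decay of the velocity through the linearized equation is taken from \cite{WW,BV2}. Galerkin approximation by eigenfunctions of a projected Laplacian is classical for the Navier-Stokes equations \cite{Tem}, and $\Lambda$ plays the role of the Stokes operator. Energy estimates based on Moser's product inequality (see \cite[Chapter 15]{Tay}) and the use of a weight in time to gain derivatives are standard too.

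Section \ref{statement} contains the statement and its comparison with the one in \cite{BV2}. Section \ref{appl} draws a consequence for the geometric flows considered there, and shows by examples that the printed statement needs two corrections to its quantifiers. The proof occupies section \ref{proof} and is independent of section \ref{appl}.

\section{Statement of the main result}\label{statement}
Let $(M,g)$ be a compact Riemannian manifold without boundary, of dimension $n$. As in \cite[Definition 3.1]{BV1}, a {\em Hodge system} is given by two vector bundles $E_-,E$ with fiber metrics, a linear differential operator $D\colon C^\infty(M,E_-)\to C^\infty(M,E)$ and an elliptic differential operator $\Delta_D$ on $E_-$ whose Green operator $G$ satisfies
\begin{equation}\label{G}
DGD^*z=z\qquad\mbox{for every } z\in V:=DC^\infty(M,E_-)\,.
\end{equation}
We exclude the trivial case $V=0$. We fix a metric connection $\nabla$ on $E$ and set $\|z\|_{C^j}=\max_{i\le j}\sup_M|\nabla^iz|$.

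Let $\mathcal E\subseteq E$ be an open fiber subbundle, $D_+$ a linear differential operator vanishing on $V$, and $\Phi=\ker D_+\cap C^\infty(M,\mathcal E)$. Let
$$
Q\colon C^\infty(M,\mathcal E)\to C^\infty(M,E)
$$
be a smooth, possibly fully nonlinear, differential operator of order $2m\geq 2$ such that $Q(\Phi)\subseteq V$. Its linearization at $\f$ is denoted by $Q_{*|\f}$. For $\f_0\in\Phi$ we consider the problem
\begin{equation}\label{problem}
\partial_t\f_t=Q(\f_t)\,,\qquad \f_{|t=0}=\f_0\,,\qquad \f_t\in U:=(\f_0+V)\cap C^\infty(M,\mathcal E)\,.
\end{equation}
As in \cite{BV1}, the sign in the definition of strong ellipticity is such that $-\nabla^*\nabla$ is strongly elliptic.

\begin{theorem}\label{main}
Let $\bar\f\in\Phi$ and assume that
\begin{enumerate}
\item[1.] $Q(\bar\f)=0$;
\item[2.] $Q_{*|\bar\f}$ agrees on $V$ with a strongly elliptic differential operator $L$ of order $2m$, and $L_{|V}$ is symmetric and negative definite in $L^2$.
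\end{enumerate}
Then $-L_{|V}$ has a least eigenvalue $\mu>0$. For every $\lambda\in(0,\mu)$ there are $\ell_0\in\mathbb N$ and $\delta_0>0$ such that the following holds whenever $\f_0\in\Phi$ and $\|\f_0-\bar\f\|_{C^{\ell_0}}<\delta_0$.

Problem \eqref{problem} has a unique smooth solution on $[0,\infty)$. It converges exponentially fast in every $C^j$-norm to some $\f_\infty\in U$ with $Q(\f_\infty)=0$, and $\f_\infty=\bar\f$ if $\f_0-\bar\f\in V$. For every $j\in\mathbb N$ and $\tau>0$,
\begin{align}
\|\f_t-\bar\f\|_{C^j}&\le C\,\|\f_0-\bar\f\|_{C^\ell} &&\mbox{for } t\ge0\,,\label{close}\\
\|Q(\f_t)\|_{C^j}&\le K\,\|Q(\f_0)\|_{L^2}\,{\rm e}^{-\lambda t} &&\mbox{for } t\ge\tau\,,\label{decay}\\
\|Q(\f_t)\|_{C^j}&\le K\,\|Q(\f_0)\|_{C^\ell}\,{\rm e}^{-\lambda t} &&\mbox{for } t\ge0\,.\label{decay0}
\end{align}
Here $\ell\ge\ell_0$ and $C$ depend on $j$ but not on $\f_0$, while $K$ depends on $j$, $\tau$ and an upper bound for $\|\f_0-\bar\f\|_{C^\ell}$.
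\end{theorem}

Given $j$ and $\epsilon>0$, put $\delta=\min\{\delta_0,\epsilon/C\}$. If $\|\f_0-\bar\f\|_{C^\ell}<\delta$, then $\|\f_t-\bar\f\|_{C^j}<\epsilon$ for all $t$, and \eqref{decay} holds with a constant independent of $\f_0$. This is \cite[Theorem 2.1]{BV2}, where $\lambda$ is half the first positive eigenvalue of $-L$, so that $\lambda\le\mu/2$. That theorem also assumes strongly elliptic operators $L_\f$ on $E$ and $l_\f$ on $E_-$ with $Q_{*|\f}D=L_\f D=Dl_\f$ for all $\f\in\Phi$. Of these we only need $L=L_{\bar\f}$.

The wording in \cite{BV2} differs from ours in two respects. There the constants are declared to be the same for all $j$, whereas we understand closeness in the usual $C^\infty$-topology. Moreover \eqref{decay} is stated there down to $t=0$, although it is proved only after a positive time \cite[Lemma 5.9]{BV2}. Taken literally both assertions are false, by examples \ref{ex1} and \ref{ex2}.

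\section{From theorem \ref{main} to the limits of three geometric flows}\label{appl}
In \cite[Sections 3 and 4]{BV2} the assumptions of theorem \ref{main} are verified in three cases: the Laplacian-DeTurck flow and the gauge-fixed modified Laplacian coflow with $A=0$, both at a torsion-free ${\rm G}_2$-structure and with $D=d$, and the balanced flow at a Ricci-flat K\"ahler metric, with $D=i\partial\bar\partial$. Hence we have the following

\begin{cor}
In each of these cases, if the initial form is close enough to the stationary form $\bar\f$ in $C^{\ell_0}$ and differs from it by an element of ${\rm Im}\,D$, then the flow converges exponentially fast in $C^\infty$ to $\bar\f$ itself.
\end{cor}

For the two ${\rm G}_2$-flows the identification of the limit requires a separate estimate in \cite{BV2}. For the balanced flow it is asked in \cite[Section 4]{BV2} whether the limit is Calabi-Yau. The corollary shows that it is for initial data in the Bott-Chern class of $\bar\f$.

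\subsection{Examples and Remarks}
Take $M=\R/2\pi\mathbb Z$, trivial line bundles, $D=\partial_x$, $\Delta_D=-\partial_x^2$, $D_+=0$, $\bar\f=0$ and
$$
Q(\f)=\partial_x\big(\partial_x\f+f(x,\f)\big)\,,
$$
where $f(x,s)$ is smooth and $f(x,0)=f_s(x,0)=0$. All the assumptions of \cite{BV2} hold, with $L_\f=Q_{*|\f}$ and $l_\f=\partial_x^2+f_s(x,\f)\partial_x$. In both examples below $\|\f_0\|_{C^j}=a$ for every $j$, with $a>0$ arbitrarily small.

\begin{ex}\label{ex1}
Let $f=s^2$ and $\f_0=a\sin x$, so that $Q(\f_0)=-a\sin x+a^2\sin 2x$. For small $t>0$ both $\f_t$ and $Q(\f_t)$ have a nonzero Fourier coefficient of frequency $2$. Their $C^j$-norms therefore grow at least like $2^j$, and no bound can be uniform in $j$.
\end{ex}

\begin{ex}\label{ex2}
Let $f={\rm e}^{-1/s^2}\sin(s^{-1}\sin x)$, extended by zero at $s=0$, and $\f_0\equiv a$. Then $|Q(\f_0)|\le a^{-1}{\rm e}^{-1/a^2}$ everywhere, while
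$$
|\partial_xQ(\f_0)|=a^{-2}{\rm e}^{-1/a^2}(1-\pi^2a^2/4)\qquad\mbox{where } \sin x=\pi a/2\,.
$$
Thus $\|Q(\f_0)\|_{C^1}/\|Q(\f_0)\|_{L^2}\to\infty$ as $a\to0$, and \eqref{decay} fails for $\tau=0$.
\end{ex}

\begin{rem}
One can take $\tau=0$ if $u_0=\f_0-\bar\f$ lies in $V$ and $\|u_0\|_{C^j}<\delta_0$ for all $j$. Indeed, then $\|(\nabla^*\nabla)^iu_0\|_{L^2}=O(n^i)$, so $u_0$ belongs to the finite-dimensional space spanned by the eigensections of $\nabla^*\nabla$ with eigenvalue at most $n$. Estimates \eqref{tame} and \eqref{mono} below give
$\|Q(\f_0)\|_{C^\ell}\le C\|u_0\|_{L^2}\le C\lambda^{-1}\|Q(\f_0)\|_{L^2}$, and \eqref{decay0} applies.
\end{rem}

\section{Proof of theorem \ref{main}}\label{proof}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\Delta=\nabla^*\nabla$. Constants called $C$ may depend on the fixed data, on $\lambda$ and on the number of derivatives involved, but not on $\f_0$ or $t$. Besides the Sobolev and Rellich theorems, we use three textbook facts. For the first two see \cite[Chapter 7]{Tay} and \cite[Chapter I]{Shu}, and for the third see \cite[Chapter 13, \S3]{Tay}.

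\begin{enumerate}
\item[(a)] Classical pseudodifferential operators on $M$ are closed under products and adjoints, and principal symbols respect both operations. An operator of order $d$ is bounded from $H^{s+d}$ to $H^s$, and has order $d-1$ if its principal symbol vanishes. Differential operators and Green operators of elliptic ones belong to this class.

\item[(b)] If such an operator $A$ has order $2d>0$ and its principal symbol has positive definite real part, then $\langle Az,z\rangle\ge c\|z\|_{H^d}^2-C\|z\|^2$ for some $c>0$ (G\aa rding's inequality). If $A$ is also symmetric, $L^2$ has an orthonormal basis of smooth eigensections of $A$, with eigenvalues tending to $+\infty$.

\item[(c)] Smooth sections $h$ of a vector bundle satisfy Moser's product inequality
$$
\big\|\,|\nabla^{i_1}h|\cdots|\nabla^{i_r}h|\,\big\|\le C\,\|h\|_{C^0}^{r-1}\,\|h\|_{H^{i_1+\dots+i_r}}\,.
$$
\end{enumerate}

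We begin by constructing $\Lambda$. When $D=d$ one could take the identity plus the Hodge Laplacian.

\begin{lemma}[Adapted Laplacian]\label{lap}
The space $V$ is closed in $C^\infty(M,E)$ and is preserved by a symmetric pseudodifferential operator $\Lambda\ge1$ with principal symbol $|\xi|^2\,{\rm Id}$. There is an orthonormal basis of $L^2$ made of smooth eigensections of $\Lambda$, each lying in $V$ or in $V^\perp$. Moreover $-L_{|V}$ has a least eigenvalue $\mu>0$, and $\langle Lz,z\rangle\le-\mu\|z\|^2$ for $z\in V$.
\end{lemma}

\begin{proof}
Let $\Pi=DGD^*$ and $\Pi'=1-\Pi$. By \eqref{G} and continuity on distributions, $\Pi$ is the identity on the $L^2$-closure $\overline V$. It vanishes on $V^\perp$ because $D^*$ does. So $\Pi$ is the orthogonal projection onto $\overline V$. As it sends smooth sections into $V$, the space $V=\overline V\cap C^\infty(M,E)$ is closed in $C^\infty$. If $\Pi$ had a nonzero principal symbol $\sigma$ of order $d>0$, then $\Pi=\Pi^*\Pi$ would have the nonzero symbol $\sigma^*\sigma$ of order $2d$, which is absurd. Hence $\Pi$ has order $0$, and its symbol $\sigma$ is an orthogonal projection. Set
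$$
\Lambda=1+\Pi\Delta\Pi+\Pi'\Delta\Pi'\,,\qquad A=-\Pi L\Pi+\Pi'\Delta^m\Pi'\,.
$$
Both operators are symmetric and commute with $\Pi$. Their principal symbols are $|\xi|^2\,{\rm Id}$ and $-\sigma\sigma_L\sigma+|\xi|^{2m}(1-\sigma)$, where $\sigma_L$ is that of $L$, and these are positive definite. So each operator has an eigenbasis as in (b). Since $\Pi$ preserves the eigenspaces, the basis can be chosen in $V\cup V^\perp$.

For $z\in V$ and small $s$ we have $Q(\bar\f+sz)\in V$, and differentiation at $s=0$ gives $Lz\in V$. Thus $A=-L$ on $V$. The last claim follows by expanding in the eigenbasis of $A$, and $\mu>0$ by assumption 2.
\end{proof}

By (a), (b) and $\Lambda\ge1$, the norms
$$
\|z\|_k^2:=\langle\Lambda^kz,z\rangle\,,\qquad k\in\mathbb N\,,
$$
are equivalent to the $H^k$-norms. Expansion in eigensections shows that they increase with $k$ and that
\begin{equation}\label{interp}
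\|z\|_{k-1}^2\le\eta\|z\|_k^2+C_\eta\|z\|^2\qquad\mbox{for every }\eta>0\,.
\end{equation}

Let $\B=\{\f\in C^\infty(M,E):\|\f-\bar\f\|_{C^{3m}}<\rho\}$, with $\rho\le1$ so small that the values of these sections lie in a compact subset of $\mathcal E$. For $\f=\bar\f+u\in\B$ we can write
$$
Q(\f)=q(Ju)\,,\qquad Q_{*|\f}=q'(Ju)J\,,\qquad Ju=(u,\nabla u,\dots,\nabla^{2m}u)\,,
$$
where $q$ is a smooth fiber-preserving map with $q(0)=0$ and $q'$ is its derivative along the fibers. Every derivative of $q$ is bounded on the jets that occur. In the next lemma it is essential that $\rho$ does not depend on $p$.

\begin{lemma}[Energy inequalities]\label{energy}
There are $\rho,c>0$ such that, for $\f\in\B$ and $z\in V$,
\begin{equation}\label{low}
\langle Q_{*|\f}z,z\rangle\le-\lambda\|z\|^2\,,
\end{equation}
and, for every $f\in C^\infty(M,E)$ and every $k=2p+m$ with $p\ge1$ an integer,
\begin{equation}\label{high}
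\langle f,\Lambda^kz\rangle\le-c\|z\|_{k+m}^2+C\|z\|_{k+m-1}^2+C\|\Lambda^pf-Q_{*|\f}\Lambda^pz\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
On $V$ we have $Q_{*|\f}=L+S$, where $S=Q_{*|\f}-Q_{*|\bar\f}$ is a differential operator of order at most $2m$ whose coefficients are $O(\rho)$ in $C^m$. Hence $\|Sz\|\le C\rho\|z\|_{2m}$ and, integrating by parts, $|\langle Sz,z\rangle|\le C\rho\|z\|_m^2$, with $C$ independent of $\rho$.

Combining lemma \ref{lap} and G\aa rding's inequality with weights $1-s$ and $s$, we get, for some $c_1>0$,
$$
\langle Q_{*|\f}z,z\rangle\le-\big((1-s)\mu-sC\big)\|z\|^2-(sc_1-C\rho)\|z\|_m^2\,.
$$
Taking first $s$ and then $\rho$ small gives \eqref{low}.

G\aa rding's inequality for $-\Lambda^mL$ gives $c>0$ such that, for $\rho$ small and all $y\in V$,
$$
\langle Q_{*|\f}y,\Lambda^my\rangle\le(-3c+C\rho)\|y\|_{2m}^2+C\|y\|^2\le-2c\|y\|_{2m}^2+C\|y\|^2\,.
$$
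This fixes $\rho$. Now put $y=\Lambda^pz\in V$ and $R=\Lambda^pf-Q_{*|\f}y$. Then
$$
\langle f,\Lambda^kz\rangle=\langle Q_{*|\f}y+R,\Lambda^my\rangle\le-c\|y\|_{2m}^2+C\|y\|^2+C\|R\|^2\,.
$$
Since $\|y\|_{2m}=\|z\|_{k+m}$ and $\|y\|=\|z\|_{k-m}$, this implies \eqref{high}.
\end{proof}

\begin{lemma}[Chain rule]\label{chain}
For $\f=\bar\f+u\in\B$, $j\ge0$ and $p\ge1$,
\begin{equation}\label{tame}
\|Q(\f)\|_j\le C\|u\|_{j+2m}\,,\qquad
\|\Lambda^pQ(\f)-Q_{*|\f}\Lambda^pu\|\le C\|u\|_{2p+2m-1}\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $q(0)=0$, we have $|Q(\f)|\le C|Ju|$. Let $j\ge1$ and expand $\nabla^j(q(Ju))$. The leading term is $q'(Ju)\nabla^jJu$. The term in which no derivative falls on $Ju$ vanishes for $u=0$, so it is at most $C|Ju|$. With $h=\nabla Ju$, every other term is at most
$$
C\,|\nabla^{i_1}h|\cdots|\nabla^{i_r}h|\,,\qquad r\ge1\,,\quad i_1+\dots+i_r\le j-2\,.
$$
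As $2m+1\le3m$, the section $h$ is bounded in $C^0$, and (c) yields
$$
\|\nabla^jQ(\f)-q'(Ju)\nabla^jJu\|\le C\|u\|_{j+2m-1}\,.
$$
The first inequality follows. Taking $j=2p$ and contracting indices in pairs, we also get
$$
\|\Delta^pQ(\f)-q'(Ju)\Delta^pJu\|\le C\|u\|_{2p+2m-1}\,.
$$
Now $\Lambda$ and $\Delta$ have the same scalar principal symbol. So $\Lambda^p-\Delta^p$ has order $2p-1$ and $J\Lambda^p-\Delta^pJ$ has order $2p+2m-1$. By this and the first inequality, we may replace $\Delta^pQ(\f)$ by $\Lambda^pQ(\f)$ and $\Delta^pJu$ by $J\Lambda^pu$ in the last display.
\end{proof}

\begin{proof}[Proof of theorem $\ref{main}$]
Let $u_0=\f_0-\bar\f$. Throughout, $k=2p+m$ with $p\ge1$.

\medskip\noindent
{\em Step $1$: the projected flow.}
Let $V_N\subset V$ be the finite-dimensional space spanned by the eigensections of $\Lambda$ in $V$ with eigenvalue at most $N$, and let $P_N$ be the orthogonal projection onto it. Assume $\f_0\in\B$ and solve the ordinary differential equation in $V_N$
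$$
\dot v=P_NQ(\f_0+v)\,,\qquad v_{|t=0}=0\,,
$$
for as long as $\f=\f_0+v$ stays in $\B$. No constant below depends on $N$.

The velocity $w=\dot v\in V_N$ satisfies $\dot w=P_NQ_{*|\f}w$, so $\frac{d}{dt}\|w\|^2\le-2\lambda\|w\|^2$ by \eqref{low}. Hence
\begin{equation}\label{L2}
\|w_t\|\le{\rm e}^{-\lambda t}\|Q(\f_0)\|\,,\qquad \|v_t\|\le\lambda^{-1}\|Q(\f_0)\|\le C\|u_0\|_{2m}\,.
\end{equation}
Since $\Lambda^kv\in V_N$, we have $\frac d{dt}\|v\|_k^2=2\langle Q(\f),\Lambda^kv\rangle$. Lemma \ref{chain} with $u=u_0+v$ gives
$$
\|\Lambda^pQ(\f)-Q_{*|\f}\Lambda^pv\|\le C\|v\|_{k+m-1}+C\|u_0\|_{k+m}\,.
$$
Using \eqref{high}, and then \eqref{interp} and \eqref{L2}, we obtain
$$
\frac d{dt}\|v\|_k^2\le-2c\|v\|_{k+m}^2+C\|v\|_{k+m-1}^2+C\|u_0\|_{k+m}^2\le-c\|v\|_k^2+C\|u_0\|_{k+m}^2\,.
$$
As $v$ starts at $0$, it follows that for every $k$
\begin{equation}\label{bound}
\|u_0+v_t\|_k\le C\|u_0\|_{k+m}\,.
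\end{equation}
Fix one such $k_0>3m+n/2$ and put $\ell_0=k_0+m$. If $\delta_0$ is small, then $\f_0\in\B$, and \eqref{bound} and the Sobolev theorem give $\|u_0+v_t\|_{C^{3m}}\le\rho/2$. So $v$ stays in a compact subset of the domain of the equation. It therefore exists, and satisfies \eqref{bound} for every $k$, on all of $[0,\infty)$.

\medskip\noindent
{\em Step $2$: existence.}
The curves $v=v^N$ are uniformly Lipschitz in $L^2$ by \eqref{L2} and bounded in every $H^k$ by \eqref{bound}. By the Rellich and Arzel\`a-Ascoli theorems a subsequence converges in $L^2$, locally uniformly in $t$, and by \eqref{interp} it does so in every $H^k$. The limit $\f_t$ of $\f_0+v_t^N$ satisfies $\|\f_t-\bar\f\|_{C^{3m}}\le\rho/2$ and lies in $U\subseteq\Phi$, since $V$ is closed. Therefore $Q(\f_t)\in V$. On $V$ the projections $P_N$ tend strongly to the identity, so $P_NQ(\f_0+v_t^N)\to Q(\f_t)$ in $L^2$, and dominated convergence gives
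$$
\f_t=\f_0+\int_0^tQ(\f_s)\,ds\,.
$$
The integrand is continuous in every $H^k$. Thus $\f_t$ solves \eqref{problem}, and differentiating the equation shows that it is smooth in $t$ as well. Estimate \eqref{bound} passes to the limit and gives \eqref{close}.

\medskip\noindent
{\em Step $3$: decay and convergence.}
Now let $w_t=Q(\f_t)\in V$. Then $\dot w=Q_{*|\f_t}w$, and \eqref{low} again gives $\|w_t\|\le{\rm e}^{-\lambda t}\|w_0\|$. Denote by $K$ constants which may also depend on an upper bound for $\sup_t\|\f_t-\bar\f\|_{C^{k+m}}$, a quantity controlled by \eqref{close}. By the Leibniz rule, and because $\Lambda^p-\Delta^p$ has order $2p-1$, we have $\|[\Lambda^p,Q_{*|\f_t}]w\|\le K\|w\|_{k+m-1}$. So \eqref{high} with $z=w$ and $f=\dot w$, together with \eqref{interp}, gives
$$
\frac d{dt}\|w\|_k^2\le-c\|w\|_{k+m}^2+K\|w\|^2\,.
$$
Let $\theta(t)$ be either $t/(1+t)$ or the constant $1$, and set $a=k/m$ and $Y=\theta^{a+1}{\rm e}^{2\lambda t}\|w\|_k^2$. Since $0\le\theta\le1$ and $\dot\theta\le1$,
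$$
\dot Y+Y\le{\rm e}^{2\lambda t}\Big((a+2+2\lambda)\,\theta^a\|w\|_k^2-c\,\theta^{a+1}\|w\|_{k+m}^2+K\|w\|^2\Big)\,.
$$
Expand $w$ in eigensections of $\Lambda$. In the first two terms, the squared coefficient of an eigensection with eigenvalue $\kappa$ is multiplied by $(a+2+2\lambda)x^a-cx^{a+1}$, where $x=\theta\kappa^m$. This function is bounded above for $x\ge0$. Hence $\dot Y+Y\le K{\rm e}^{2\lambda t}\|w\|^2\le K\|w_0\|^2$, and so
$$
Y(t)\le Y(0)+K\|w_0\|^2\,.
$$
For $k>j+n/2$ the two choices of $\theta$ give \eqref{decay} and \eqref{decay0}.

Consequently $\f_t$ converges at rate ${\rm e}^{-\lambda t}$, in every $C^j$-norm, to $\f_\infty=\f_0+\int_0^\infty w_s\,ds$. This section lies in $(\f_0+V)\cap\B\subseteq U$, and $Q(\f_\infty)=\lim w_t=0$.

\medskip\noindent
{\em Step $4$: uniqueness.}
If $\f,\psi\in\B$ and $\f-\psi\in V$, integrating \eqref{low} along the segment from $\psi$ to $\f$ gives
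\begin{equation}\label{mono}
\langle Q(\f)-Q(\psi),\f-\psi\rangle\le-\lambda\|\f-\psi\|^2\,.
\end{equation}
Suppose that another solution $\psi_t$ of \eqref{problem} agrees with $\f_t$ on $[0,t_1]$, with $t_1\geq 0$. Both remain in $\B$ for a while after $t_1$, and there $\|\f_t-\psi_t\|$ is nonincreasing by \eqref{mono}. So they agree beyond $t_1$, and hence, by continuity, wherever $\psi_t$ is defined. Finally, if $\f_0-\bar\f\in V$, then \eqref{mono} applies to the two zeros $\f_\infty$ and $\bar\f$ of $Q$ and shows that they coincide.
\end{proof}

\end{document}
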